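# A short proof of dynamic programming for random G-expectations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Nutz's dynamic programming principle for sublinear expectations with a path-dependent set of volatilities. It includes the essential supremum representation and the extension to the completed space. At each time, the value function is exactly the supremum of a sequence of functions, each generated by a single control. We try these controls in turn, switch whenever one sets a new record, and apply monotone convergence. The proof uses no measurable selection, regular conditional distributions, compactness or ε-optimal controls.

## 1. The theorem

We use the setting of Nutz [7].

**Paths.** Fix $T>0$ and $d\ge1$. Let $\Omega^t=\{v\in C([t,T];\mathbb R^d):v_t=0\}$, with canonical process $B^t$, raw filtration $(\mathcal F^t_u)_{t\le u\le T}$ and Wiener measure $W^t$. Write $\Omega=\Omega^0$, $\mathcal F_u=\mathcal F^0_u$ and $\|\omega\|_t=\sup_{u\le t}|\omega_u|$. For $s\le t$, $w\in\Omega^s$ and $v\in\Omega^t$, the path $w\otimes_t v\in\Omega^s$ equals $w$ on $[s,t]$ and $w_t+v$ on $[t,T]$. For a function $\xi$ on $\Omega$, put $\xi^{t,\omega}(v)=\xi(\omega\otimes_t v)$.

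**Controls.** Let $\mathcal A^t$ be the set of $(\mathcal F^t_u)$-progressive processes $\alpha$ with values in the positive definite $d\times d$ matrices such that $\int_t^T|\alpha_u|\,du<\infty$ $W^t$-a.s. Put
$$
X^\alpha=\int_t^{\cdot}\alpha_u^{1/2}\,dB^t_u,\qquad P^\alpha=W^t\circ(X^\alpha)^{-1}.
$$
We regard $X^\alpha$ as a Borel map $\Omega^t\to\Omega^t$, defined up to a $W^t$-null set.

**Constraints.** For each $(u,\omega)$, let $D_u(\omega)$ be a closed set of positive semidefinite matrices. Assume that $\{(u,\omega):D_u(\omega)\cap K\ne\emptyset\}$ is progressive for every compact $K$. For $\delta>0$, let $D^\delta_u(\omega)$ be the set of matrices whose open $\delta$-ball lies in $D_u(\omega)$.

Let $\hat a^t$ denote the density of the quadratic variation of $B^t$. The set $\mathcal P(t,\omega)$ consists of the laws $P=P^\alpha$, $\alpha\in\mathcal A^t$, for which there is a $\delta>0$ with
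$$
\hat a^t_u(v)\in D^\delta_u(\omega\otimes_t v)\qquad\text{for }du\otimes P\text{-a.e. }(u,v).
$$
Write $\mathcal P=\mathcal P(0,\omega)$, which does not depend on $\omega$. For $P\in\mathcal P$, let $\mathcal P(t,P)=\{Q\in\mathcal P:Q=P\text{ on }\mathcal F_t\}$.

**Assumption** ([7, Assumption 3.3]). Every $\mathcal P(t,\omega)$ is nonempty. For every $(t,\omega)$ and $\delta>0$ there is an $\varepsilon>0$ such that $\|\omega-\omega'\|_t\le\varepsilon$ implies
$$
D^\delta_u(\omega\otimes_t v)\subseteq D^\varepsilon_u(\omega'\otimes_t v)\qquad\text{for all }(u,v)\in[t,T]\times\Omega^t. \tag{UC}
$$

The value function is
$$
V_t\xi(\omega)=\sup_{P\in\mathcal P(t,\omega)}E^P[\xi^{t,\omega}].
$$
We abbreviate "lower semicontinuous" to lsc. Essential suprema over $\mathcal P(s,P)$ are taken in $(\Omega,\mathcal F_s,P)$.

**Theorem 1.** Let $\xi:\Omega\to\mathbb R$ be bounded and lsc, and let $0\le s\le t\le T$. Then $V_t\xi$ is bounded, lsc for $\|\cdot\|_t$, and $\mathcal F_t$-measurable. For every $\omega\in\Omega$,
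$$
V_s\xi(\omega)=\sup_{P\in\mathcal P(s,\omega)}E^P[(V_t\xi)^{s,\omega}]. \tag{1}
$$
For every $P\in\mathcal P$, we have $P$-a.s.
$$
V_s\xi=\operatorname*{ess\,sup}_{Q\in\mathcal P(s,P)}E^Q[\xi\mid\mathcal F_s]
=\operatorname*{ess\,sup}_{Q\in\mathcal P(s,P)}E^Q[V_t\xi\mid\mathcal F_s]. \tag{2}
$$

For $\xi$ in the space $\mathrm{UC}_b(\Omega)$ of bounded uniformly continuous functions, this is the main theorem of [7], Theorem 4.5.

We also prove its extension, [7, Lemma 5.1 and Theorem 5.4]. For $1\le p<\infty$, let $L^p_{\mathcal P}(\mathcal F_t)$ be the space of $\mathcal F_t$-measurable $X$ with
$$
\|X\|_{L^p_{\mathcal P}}=\sup_{P\in\mathcal P}\|X\|_{L^p(P)}<\infty,
$$
modulo elements of norm zero. Let $\mathbb L^p_{\mathcal P}$ be the closure of $\mathrm{UC}_b(\Omega)$ in $L^p_{\mathcal P}(\mathcal F_T)$.

**Theorem 2.** The map $V_t$ on $\mathrm{UC}_b(\Omega)$ extends uniquely to a 1-Lipschitz map $\mathcal E_t:\mathbb L^p_{\mathcal P}\to L^p_{\mathcal P}(\mathcal F_t)$. For $X\in\mathbb L^1_{\mathcal P}$, $s\le t$ and $P\in\mathcal P$, we have $P$-a.s.
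$$
\mathcal E_sX=\operatorname*{ess\,sup}_{Q\in\mathcal P(s,P)}E^Q[X\mid\mathcal F_s]
=\operatorname*{ess\,sup}_{Q\in\mathcal P(s,P)}E^Q[\mathcal E_tX\mid\mathcal F_s].
$$

## 2. Earlier proofs and what is new

To our knowledge, two routes to these theorems are known.

**Covering and approximation.** Nutz [7] builds on Soner, Touzi and Zhang [11], and quotes their results that the laws $P^\alpha$ are stable under regular conditioning and pasting. Since $V_t\xi$ need not be continuous, he uses Lusin's theorem and tightness to find a large compact set on which it is uniformly continuous. He covers that set by small balls, pastes ε-optimal laws chosen at their centres, and removes the errors by three successive limits. Theorem 2 uses a second pasting lemma.

Related covering arguments appear in the weak dynamic programming of Bouchard–Touzi [2] and Bouchard–Nutz [1], where a test function replaces the value function. For an exit-time problem, Rokhlin [10] combines the covering argument with approximation of an lsc value function by continuous functions.

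**Analytic sets.** Nutz and van Handel [8, Theorem 2.3] prove an abstract dynamic programming principle using the Jankov–von Neumann selection theorem. Analytic sets are now the standard tool; see also [4, 9]. The hypotheses are that the sets of laws have an analytic graph and are stable under conditioning and under pasting with kernels. These are verified for martingale laws in [8, Theorem 4.3]. For the laws $P^\alpha$ they are verified by Neufeld and Nutz [6, Theorem 2.4], using a second measurable selection.

The sets $\mathcal P(t,\omega)$ above are not stable under pasting with kernels, because infinitely many margins $\delta$ can have infimum zero. One can instead apply [6, 8] to each $D^\delta$ and let $\delta\downarrow0$. Those papers also treat stopping times and merely measurable data, which we do not.

**The present proof.** Our contribution is the proof. We apply second countability to the payoff functions of the controls themselves, after setting each to zero outside an open set where the control is admissible. This gives an exact identity $V_t\xi=\sup_n f_n$. We never compare the value function at two nearby points, so there are no errors to estimate. Two further simplifications complete the argument.

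| Task | Earlier proofs | Here |
|---|---|---|
| Choosing continuations | Lusin's theorem, tightness and ε-coverings [7], or measurable selection [6, 8] | $V_t\xi=\sup_n f_n$ and one monotone limit |
| Conditioning and pasting | Stability theorems for sets of laws [6, 7, 8, 11] | One identity on Wiener space, and Fubini's theorem |
| Essential suprema on $\mathbb L^1_{\mathcal P}$ | A second pasting lemma and approximating sequences of laws [7] | A criterion that is closed under norm limits |

The ingredients are classical. Lemma 3 is a form of Lindelöf's theorem. Lemma 4 is the simplest case of the pseudo-Markov property of controlled diffusions; see [3] for its history and a similar approximation argument. Switching to the better of two controls is the usual lattice argument of stochastic control. The use of (UC) to keep a control admissible on a neighbourhood is due to Nutz.

We prove all of these as needed, and use no result from the papers above. Beyond basic measure theory, we need only the construction of the Itô integral and its quadratic variation [5].

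## 3. Preliminaries

Call $\alpha\in\mathcal A^t$ **$\delta$-admissible at $(t,\omega)$** if
$$
\alpha_u\in D^\delta_u(\omega\otimes_tX^\alpha)\qquad du\otimes W^t\text{-a.e.},
$$
and **admissible at $(t,\omega)$** if this holds for some $\delta>0$. The condition depends on $\omega$ only through $\omega|_{[0,t]}$, and it persists when $\delta$ is decreased.

The relation $a\in D^\delta_u(\omega)$ is Borel in $(u,\omega,a)$. Indeed, since $D_u(\omega)$ is closed, it says that $q\in D_u(\omega)$ for every $q$ in a fixed countable dense set of matrices with $|q-a|<\delta$.

Quadratic variation is a limit in probability of sums of products of increments. Hence $\langle B^t\rangle\circ X^\alpha=\langle X^\alpha\rangle=\int_t^\cdot\alpha_u\,du$ a.s., and so $\hat a^t\circ X^\alpha=\alpha$ a.e. Therefore
$$
P^\alpha\in\mathcal P(t,\omega)\iff\alpha\text{ is admissible at }(t,\omega). \tag{3}
$$

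**Lemma 3.** Any nonempty family $\Phi$ of real lsc functions on a second countable space contains a sequence with the same pointwise supremum.

*Proof.* Consider the pairs $(O,r)$, with $O$ in a countable base and $r$ rational, such that some member of $\Phi$ exceeds $r$ throughout $O$. Choose one such member for each pair. If $f\in\Phi$ and $f(x)>r$, then $f>r$ on a basic neighbourhood of $x$. So one of the chosen functions exceeds $r$ at $x$. ∎

The seminormed space $(\Omega,\|\cdot\|_t)$ is separable, hence second countable. Its open sets are countable unions of balls, so they belong to $\mathcal F_t$.

Let $s\le t$. By independence of Brownian increments, the map $(w,v)\mapsto w\otimes_tv$ sends $W^s\otimes W^t$ to $W^s$. Fubini's theorem then gives, for bounded Borel $F$,
$$
E^{W^s}[F\mid\mathcal F^s_t](w)=\int F(w\otimes_tv)\,W^t(dv)\qquad\text{for a.e. }w. \tag{4}
$$
For a progressive process $\alpha$ on $\Omega^s$, define its **continuation after $w$** by
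$$
\alpha[w]_u(v)=\alpha_u(w\otimes_tv),\qquad t\le u\le T.
$$
This is a progressive process on $\Omega^t$.

**Lemma 4.** Let $\alpha\in\mathcal A^s$. For $W^s$-a.e. $w$, we have $\alpha[w]\in\mathcal A^t$ and
$$
X^\alpha(w\otimes_tv)=X^\alpha(w)\otimes_tX^{\alpha[w]}(v)\qquad\text{for }W^t\text{-a.e. }v.
$$

*Proof.* Put $\sigma=\alpha^{1/2}$, and write $I^s$ and $I^t$ for the Itô integrals on $\Omega^s$ and $\Omega^t$. By the construction of the integral [5, §3.2], there are bounded adapted step processes $\sigma^n$ with $\int_s^T|\sigma^n-\sigma|^2du\to0$ in probability, and convergence of this kind implies uniform convergence in probability of the integrals. The integral of a step process is a finite sum, so for all $w,v$,
$$
I^s(\sigma^n)(w\otimes_tv)=I^s(\sigma^n)(w)\otimes_tI^t(\sigma^n[w])(v). \tag{5}
$$

After passing to a subsequence, there is a Borel set $G$ of full measure on which $\int_s^T|\sigma^n-\sigma|^2du\to0$ and $I^s(\sigma^n)\to X^\alpha$ uniformly. By Fubini's theorem, a.e. $w$ lies in $G$ and satisfies $w\otimes_tv\in G$ for a.e. $v$.

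Fix such a $w$. Then $\int_t^T|\sigma^n[w]-\sigma[w]|^2du\to0$ $W^t$-a.s. Hence $\alpha[w]\in\mathcal A^t$, and $I^t(\sigma^n[w])\to X^{\alpha[w]}$ uniformly in $W^t$-probability. Now let $n\to\infty$ in (5). ∎

## 4. The main step

**Proposition 5.** Let $\xi$ be bounded and lsc. Then $V_t\xi$ is bounded and lsc for $\|\cdot\|_t$. Moreover, for $s\le t$, $\bar\omega\in\Omega$ and $P\in\mathcal P(s,\bar\omega)$,
$$
E^P[\xi^{s,\bar\omega}\mid\mathcal F^s_t]\le(V_t\xi)^{s,\bar\omega}\qquad P\text{-a.s.}, \tag{A}
$$
$$
E^P[(V_t\xi)^{s,\bar\omega}]=\sup\big\{E^Q[\xi^{s,\bar\omega}]:Q\in\mathcal P(s,\bar\omega),\ Q=P\text{ on }\mathcal F^s_t\big\}. \tag{B}
$$

*Proof.* Adding a constant, we may assume $\xi\ge0$. Since each $\mathcal P(t,\omega)$ is nonempty, $0\le V_t\xi\le\sup\xi$.

**Step 1: countably many controls suffice.** For $\beta\in\mathcal A^t$, put
$$
J(\omega,\beta)=E^{W^t}[\xi(\omega\otimes_tX^\beta)].
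$$
By (3), $V_t\xi(\omega)$ is the supremum of $J(\omega,\beta)$ over all $\beta$ admissible at $(t,\omega)$. Since $\|\omega\otimes_tv-\omega'\otimes_tv\|_T=\|\omega-\omega'\|_t$, Fatou's lemma shows that $J(\cdot,\beta)$ is lsc for $\|\cdot\|_t$.

Let $U_{\beta,\delta}$ be the $\|\cdot\|_t$-interior of $\{\omega:\beta\text{ is }\delta\text{-admissible at }(t,\omega)\}$, and put
$$
f_{\beta,\delta}=J(\cdot,\beta)\,\mathbf 1_{U_{\beta,\delta}}.
$$
This function is lsc because $J\ge0$, and it is at most $V_t\xi$. If $\beta$ is admissible at $(t,\omega)$, then (UC) gives $\omega\in U_{\beta,\varepsilon}$ for some $\varepsilon>0$, so $f_{\beta,\varepsilon}(\omega)=J(\omega,\beta)$. Thus $V_t\xi=\sup_{\beta,\delta}f_{\beta,\delta}$, which is lsc. By Lemma 3 there are pairs $(\beta_n,\delta_n)$ such that
$$
V_t\xi=\sup_{n\ge1}f_n,\qquad f_n=f_{\beta_n,\delta_n}. \tag{6}
$$

**Step 2: conditioning.** From now on, $E$ and "a.e. $w$" refer to $W^s$. For $\alpha\in\mathcal A^s$, put $Z^\alpha=\bar\omega\otimes_sX^\alpha$. Concatenation is associative, so Lemma 4 gives, for a.e. $w$,
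$$
Z^\alpha(w\otimes_tv)=Z^\alpha(w)\otimes_tX^{\alpha[w]}(v)\qquad\text{for }W^t\text{-a.e. }v.
$$
Apply (4) first to $F=\xi(Z^\alpha)$ and then to $F=\int_t^T\mathbf 1\{\alpha_u\notin D_u^\delta(Z^\alpha)\}\,du$. We obtain two facts.

* **(i)** $E[\xi(Z^\alpha)\mid\mathcal F^s_t](w)=J(Z^\alpha(w),\alpha[w])$ for a.e. $w$.
* **(ii)** The constraint $\alpha_u\in D^\delta_u(Z^\alpha)$ holds a.e. on $[t,T]\times\Omega^s$ if and only if $\alpha[w]$ is $\delta$-admissible at $(t,Z^\alpha(w))$ for a.e. $w$.

Now write $P=P^\alpha$, with $\alpha$ admissible at $(s,\bar\omega)$, and put $Z=Z^\alpha$. By (i) and (ii),
$$
E[\xi(Z)\mid\mathcal F^s_t]\le V_t\xi(Z)\qquad\text{a.s.}
$$
For $C\in\mathcal F^s_t$, the event $\{X^\alpha\in C\}$ belongs to $\mathcal F^s_t$ up to a null set. Integrating over it gives
$$
E^P[\xi^{s,\bar\omega}\mathbf 1_C]\le E^P[(V_t\xi)^{s,\bar\omega}\mathbf 1_C],
$$
which is (A). Applying (A) to each $Q$ in (B) gives the inequality "$\ge$" in (B).

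**Step 3: switching at each new record.** Put $g_0=0$ and $g_n=\max(f_1,\dots,f_n)$. The event
$$
\{f_n(Z)>g_{n-1}(Z)\}
$$
depends only on $X^\alpha|_{[s,t]}$, so it agrees up to a null set with some $A_n\in\mathcal F^s_t$. Define $\alpha^0=\alpha$ and
$$
\alpha^n_u(w)=
\begin{cases}
(\beta_n)_u\big((w-w_t)|_{[t,T]}\big)&\text{if }u\ge t\text{ and }w\in A_n,\\
\alpha^{n-1}_u(w)&\text{otherwise.}
\end{cases}
$$
Then $\alpha^n\in\mathcal A^s$. Its continuation $\alpha^n[w]$ is $\beta_n$ for $w\in A_n$, and $\alpha^{n-1}[w]$ for $w\notin A_n$.

Since $\alpha^n=\alpha$ before time $t$, we have $Z^{\alpha^n}=Z$ on $[0,t]$ a.s. Hence $P^{\alpha^n}=P$ on $\mathcal F^s_t$. Let $\delta_0$ be such that $\alpha$ is $\delta_0$-admissible, and put $\eta_n=\min(\delta_0,\dots,\delta_n)>0$. We claim that, for a.e. $w$,
$$
\alpha^n[w]\text{ is }\eta_n\text{-admissible at }(t,Z(w)),\qquad J(Z(w),\alpha^n[w])\ge g_n(Z(w)). \tag{7}
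$$
For $n=0$ this follows from (ii) and $\xi\ge0$. For $n\ge1$ we argue by induction, ignoring null sets.

* On $A_n$ we have $f_n(Z)>0$, so $Z\in U_{\beta_n,\delta_n}$. Thus $\beta_n$ is $\delta_n$-admissible at $(t,Z)$, and $J(Z,\beta_n)=f_n(Z)=g_n(Z)$.
* Off $A_n$ the continuation is unchanged and $g_n(Z)=g_{n-1}(Z)$.

This proves (7).

The control $\alpha^n$ is $\eta_n$-admissible at $(s,\bar\omega)$. Before time $t$ its constraint is that of $\alpha$, because $D$ is adapted. After time $t$ the constraint holds by (7) and (ii). So $P^{\alpha^n}$ is one of the laws $Q$ in (B). By (i), (7), (6) and monotone convergence,
$$
E^{P^{\alpha^n}}[\xi^{s,\bar\omega}]\ \ge\ E[g_n(Z)]\ \uparrow\ E[V_t\xi(Z)]=E^P[(V_t\xi)^{s,\bar\omega}].
$$
This proves (B). ∎

## 5. Proofs of the theorems

Let $X\in L^1_{\mathcal P}(\mathcal F_T)$ and $Y\in L^1_{\mathcal P}(\mathcal F_s)$. Call $(X,Y)$ an **$s$-pair** if, for every $P\in\mathcal P$,
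$$
E^P[X\mid\mathcal F_s]\le Y\quad P\text{-a.s.},\qquad E^P[Y]=\sup_{Q\in\mathcal P(s,P)}E^Q[X]. \tag{8}
$$

**Lemma 6.** The set of $s$-pairs is closed under convergence in $\|\cdot\|_{L^1_{\mathcal P}}$. If $(X,Y)$ is an $s$-pair, then for every $P\in\mathcal P$,
$$
Y=\operatorname*{ess\,sup}_{Q\in\mathcal P(s,P)}E^Q[X\mid\mathcal F_s]\qquad P\text{-a.s.}
$$

*Proof.* The inequality in (8) is preserved by limits in $L^1(P)$. Both sides of the equality in (8) are 1-Lipschitz for $\|\cdot\|_{L^1_{\mathcal P}}$. This gives closedness.

For $Q\in\mathcal P(s,P)$, the inequality $E^Q[X\mid\mathcal F_s]\le Y$ holds $Q$-a.s. It also holds $P$-a.s., since $Q=P$ on $\mathcal F_s$. So $Y$ is an upper bound. If $Y'$ is another $\mathcal F_s$-measurable upper bound, then for all such $Q$,
$$
E^Q[X]=E^P\big[E^Q[X\mid\mathcal F_s]\big]\le E^P[Y\wedge Y'].
$$
Taking the supremum over $Q$ gives $E^P[Y]\le E^P[Y\wedge Y']$. Hence $Y\le Y'$ $P$-a.s. ∎

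**Proof of Theorem 1.** The regularity of $V_t\xi$ is part of Proposition 5. Taking the supremum over $P\in\mathcal P(s,\bar\omega)$ in (B) gives (1), that is, $V_sV_t\xi=V_s\xi$.

Proposition 5, with the times $(0,s)$ in place of $(s,t)$, says that $(\psi,V_s\psi)$ is an $s$-pair for every bounded lsc $\psi$. Taking $\psi=\xi$ and $\psi=V_t\xi$, and using (1), we find that
$$
(\xi,V_s\xi)\ \text{ and }\ (V_t\xi,V_s\xi)\ \text{ are }s\text{-pairs}. \tag{9}
$$
Lemma 6 now gives (2). ∎

**Proof of Theorem 2.** Let $\xi,\psi\in\mathrm{UC}_b(\Omega)$. Jensen's inequality gives $|V_t\xi-V_t\psi|^p\le V_t(|\xi-\psi|^p)$. By (1),
$$
\|V_t\xi-V_t\psi\|_{L^p_{\mathcal P}}^p\le V_0V_t(|\xi-\psi|^p)=V_0(|\xi-\psi|^p)=\|\xi-\psi\|^p_{L^p_{\mathcal P}}.
$$
The space $L^p_{\mathcal P}(\mathcal F_t)$ is complete by the usual argument: a series with summable norms converges a.s. under every $P\in\mathcal P$, and its tails tend to zero in $L^p(P)$ uniformly in $P$. So $V_t$ has a unique 1-Lipschitz extension $\mathcal E_t$.

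Given $X\in\mathbb L^1_{\mathcal P}$, choose $\xi_n\in\mathrm{UC}_b(\Omega)$ converging to $X$. By (9) and closedness, $(X,\mathcal E_sX)$ and $(\mathcal E_tX,\mathcal E_sX)$ are $s$-pairs. Lemma 6 gives both formulas. ∎

## References

1. B. Bouchard and M. Nutz, Weak dynamic programming for generalized state constraints, *SIAM J. Control Optim.* 50 (2012). arXiv:1105.0745.
2. B. Bouchard and N. Touzi, Weak dynamic programming principle for viscosity solutions, *SIAM J. Control Optim.* 49 (2011).
3. J. Claisse, D. Talay and X. Tan, A pseudo-Markov property for controlled diffusion processes, *SIAM J. Control Optim.* 54 (2016). arXiv:1501.03939.
4. N. El Karoui and X. Tan, Capacities, measurable selection and dynamic programming, Parts I and II. arXiv:1310.3363 and arXiv:1310.3364.
5. I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.
6. A. Neufeld and M. Nutz, Superreplication under volatility uncertainty for measurable claims, *Electron. J. Probab.* 18 (2013). arXiv:1208.6486.
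7. M. Nutz, Random G-expectations, *Ann. Appl. Probab.* 23 (2013), 1755–1777. arXiv:1009.2168.
8. M. Nutz and R. van Handel, Constructing sublinear expectations on path space, *Stochastic Process. Appl.* 123 (2013). arXiv:1205.2415.
9. D. Possamaï, M. Rodrigues and A. Saplaouras, Aggregation of value processes for semi-martingale BSDEs with jumps. arXiv:2609.25126.
10. D. B. Rokhlin, On the dynamic programming principle for controlled diffusion processes in a cylindrical region. arXiv:1212.2191.
11. H. M. Soner, N. Touzi and J. Zhang, Dual formulation of second order target problems, *Ann. Appl. Probab.* 23 (2013), 308–347. arXiv:1003.6050.
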